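\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hex}{hex}
\DeclareMathOperator{\Bad}{Bad}

\begin{document}

\title{Asymptotic Analysis of Modularity on Point Clouds\\ and a Honeycomb Theorem for Cells of Arbitrary Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modularity maximization divides a graph into communities without being told how many to find. On random geometric graphs its large data limit has been identified under an a priori bound on the number of communities. We solve the problem with no such bound. In every dimension $d\geq2$, and for anisotropic weights, we show that one minus the maximal modularity converges after rescaling, with a limit given by a cell problem. In the plane, for isotropic weights, we compute the limit and prove that all but a vanishing fraction of the data lie in communities that are asymptotically regular hexagons of an explicit size. The planar results rest on an extension of Hales' honeycomb theorem in which the areas of the cells are penalized instead of prescribed. Its proof can be checked by hand.
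\end{abstract}

\section{Introduction}

\subsection{Finite Dimensional Modeling}

A common way to cluster a data set is to join nearby points by edges and then to partition the resulting graph. Most partitioning criteria take the number of clusters as an input. The modularity of Newman and Girvan~\cite{NG} does not, and this, together with fast heuristics such as~\cite{Louvain}, has made it one of the most widely used criteria.

Let $\Psi_n=\{\xi_i\}_{i=1}^n$ be independent samples from a density $\rho$ on $X\subset\R^d$. Given a kernel $\eta$ and a length $\eps_n$, put $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and
\[
W_{ij}=\eta_{\eps_n}(\xi_i-\xi_j)\ \ (i\neq j),\qquad W_{ii}=0,\qquad \deg(\xi_i)=\sum_jW_{ij},\qquad \vol(U)=\sum_{\xi\in U}\deg(\xi).
\]
For a partition $\cU$ of $\Psi_n$ into communities, write $\xi_i\sim\xi_j$ when the two points share a community. The modularity of $\cU$ is $\cM_n(\cU)=1-\cE_n(\cU)$, where
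\begin{equation}\label{eq:En}
\cE_n(\cU)=\frac{1}{\vol(\Psi_n)}\sum_{i,j}W_{ij}\I_{\xi_i\not\sim\xi_j}+\gamma_n\sum_{U\in\cU}\left(\frac{\vol(U)}{\vol(\Psi_n)}\right)^2 .
\end{equation}
Here $\gamma_n>0$ is the resolution parameter of~\cite{RB}, and the standard choice is $\gamma_n=1$. The method maximizes $\cM_n$ over \emph{all} partitions. To interpret its output one needs answers to three questions.
\begin{enumerate}
\item[(Q1)] How does the maximal modularity behave as $n\to\infty$?
\item[(Q2)] How large are the communities, and how does their size depend on $\rho$?
\item[(Q3)] What shape do they have?
\end{enumerate}
We answer (Q1) in all dimensions $d\geq2$. In the plane, for isotropic weights, we answer all three with explicit constants.

The first term of~\eqref{eq:En} is a graph total variation, as was exploited in~\cite{HLPB}. Garc\'ia Trillos and Slep\v{c}ev~\cite{GTS16} found the continuum limit of such terms by transporting the data to their distribution. Thorpe and Theil~\cite{TT} extended the method to Ginzburg--Landau energies with anisotropic weights, and it also gives the limits of Cheeger cuts and bisections~\cite{GTSBLB,MP}. The closest work to ours is that of Davis and Sethuraman~\cite{DS}. They maximize modularity over partitions into at most $K$ sets, with $K$ fixed, and show that maximizers converge to a balanced partition of $X$ of least weighted perimeter. That constraint is always active: the constrained maximum tends to $1-1/K$ while the unconstrained one tends to $1$. Their theorem therefore leaves open the problem that is solved in practice. For lattices, the order of magnitude of $1-\max\cM_n$ is studied in~\cite{GSA,MS}, and the tendency of modularity to select its own scale is known as the resolution limit~\cite{FB}. To our knowledge neither a limiting constant nor a limiting shape was known for unconstrained modularity on random geometric graphs.

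\subsection{Example: Communities in Featureless Data}\label{sec:ex}

Take $n$ uniform points in the unit square and join two of them when their distance is at most $\eps_n$, where $n^{-1/2}(\log n)^{3/4}\ll\eps_n\ll1$. Let $\gamma_n=1$. Our results give, almost surely,
\[
\max_{\cU}\cM_n(\cU)=1-\big(2\sqrt3+o(1)\big)\left(\frac{\eps_n}{\pi}\right)^{2/3}.
\]
In every maximizer all but $o(n)$ points belong to a community that is asymptotically a regular hexagon of area $\frac{2}{\sqrt3}(\eps_n/\pi)^{2/3}$. The data contain no clusters, so the hexagons are produced entirely by the method.

\subsection{The Limiting Model}

Normalize $\int\eta=1$ and define
\[
\sigma(\nu)=\int_{\R^d}\eta(z)|z\cdot\nu|\dd z,\qquad
P_\sigma(E;Q)=\int_{Q\cap\partial^*E}\sigma(\nu_E)\dd\mathcal H^{d-1},\qquad
w=\frac{\rho^2}{\int_X\rho^2},
\]
with $P_\sigma(E;Q)=\infty$ if $E$ does not have finite perimeter in $Q$. The idea we take from~\cite{TT} is that a transport map traps the graph weights between two slightly dilated copies of $\eta_{\eps_n}$. A direction by direction argument then turns a graph cut into the surface energy with density $\sigma$.

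For communities of diameter $\lambda$ the two terms of~\eqref{eq:En} have sizes $\eps_n/\lambda$ and $\gamma_n\lambda^d$. They balance at the length and energy scales
\[
\lambda_n=(\eps_n/\gamma_n)^{1/(d+1)},\qquad s_n=\eps_n/\lambda_n=\gamma_n\lambda_n^d=(\gamma_n\eps_n^d)^{1/(d+1)} .
\]
Since $\lambda_n\to0$ there is no limiting partition of $X$. We apply the idea instead in windows of size comparable to $\lambda_n$. For a partition $\cP$ of $Q_R=(0,R)^d$ the limiting energy is
\begin{equation}\label{eq:F}
\cF(\cP;Q_R)=\sum_{E\in\cP}\Big(\tfrac12P_\sigma(E;Q_R)+|E|^2\Big).
\end{equation}
We set $m(R)=\inf_{\cP}\cF(\cP;Q_R)$ and $\kappa_\sigma=\lim_{R\to\infty}m(R)/R^d$. The limit exists by Lemma~\ref{lem:kappa}.

Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} collects the tools. Compactness for partitions with unboundedly many cells is proved in Section~\ref{sec:compact}, and the convergence of the minima in Section~\ref{sec:conv}. Section~\ref{sec:honey} solves the planar cell problem, using an inequality for a single curve that is proved in the appendix. Section~\ref{sec:shape} deduces the shape of the communities.

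\section{Statement of Main Results and Assumptions}\label{sec:main}

\begin{mydef}\label{def:adm}
The data $(X,\rho,\eta,\eps_n,\gamma_n)$ are admissible if the following hold.
\begin{enumerate}
\item $X\subset\R^d$, $d\geq2$, is a bounded connected open set with Lipschitz boundary.
\item The probability density $\rho$ is continuous and positive on $\overline X$.
\item $\eta(z)=\varphi(\|z\|)$ and $\int\eta=1$. Here $\|\cdot\|$ is any norm, and $\varphi:[0,\infty)\to[0,\infty)$ is non-increasing, compactly supported and continuous at $0$.
\item $\delta_n/\eps_n\to0$, where $\delta_n=n^{-1/2}(\log n)^{3/4}$ if $d=2$ and $\delta_n=(\log n/n)^{1/d}$ if $d\geq3$.
\item $\eps_n/\gamma_n\to0$ and $\gamma_n\eps_n^d\to0$.
\end{enumerate}
\end{mydef}

Condition 5 says that $\eps_n\ll\lambda_n\ll1$. For $\gamma_n=1$ it only asks that $\eps_n\to0$.

\begin{theorem}\label{thm:limit}
For admissible data, with probability one,
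\[
\lim_{n\to\infty}\frac{1-\max_{\cU}\cM_n(\cU)}{(\gamma_n\eps_n^d)^{1/(d+1)}}=\kappa_\sigma\int_Xw^{\frac{d+2}{d+1}}\dd x\in(0,\infty).
\]
\end{theorem}

The next theorem is deterministic. We write $P$ for the Euclidean perimeter. For $E\subset\R^2$ let $\hex(E)$ be the infimum of $|E\triangle H|$ over all regular hexagons $H$ of area one.

\begin{theorem}[Honeycomb inequality for arbitrary areas]\label{thm:honey}
Let $p=12^{1/4}$. For every $\delta\in(0,1]$ there is $c_\delta>0$ such that, for every $R>0$ and every countable partition $\cP$ of the square $Q_R$,
\[
\sum_{E\in\cP}\Big(\frac1pP(E;Q_R)+|E|^2\Big)\ \geq\ 3R^2-\frac{8R}{p}+c_\delta\sum_{E\in\cP:\ \hex(E)\geq\delta}|E| .
\]
\end{theorem}

A regular hexagon of area one has perimeter $2p$, so the hexagonal tiling shows that the constant $3$ is optimal.

\begin{theorem}\label{thm:shape}
Let the data be admissible, with $d=2$ and $\|\cdot\|$ the Euclidean norm. Let $\sigma_0$ be the value of $\sigma$ on unit vectors, and set
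\[
\alpha=\Big(\frac{\sqrt3}{2}\sigma_0^2\Big)^{1/3},\qquad a_n(x)=\alpha\Big(\frac{\eps_n}{\gamma_nw(x)}\Big)^{2/3}.
\]
\begin{enumerate}
\item Value: $\kappa_\sigma=3\alpha$.
\item Size and shape: with probability one the following holds for every $\delta>0$ and all partitions $\cU_n$ with $\cM_n(\cU_n)\geq\max\cM_n-o(s_n)$. For all but $o(n)$ points $\xi\in\Psi_n$, the community $U\in\cU_n$ containing $\xi$ satisfies
\[
\#\big(U\triangle(H\cap\Psi_n)\big)\leq\delta\,\#U
\]
for some regular hexagon $H$ of area $a_n(\xi)$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:ex} is the case $\eta=\pi^{-1}\I_{|z|\leq1}$, in which $\sigma_0=4/(3\pi)$.

\subsection{Comments on the Main Results}

\paragraph*{Relation to the honeycomb theorem.}
When all cells have area one, Theorem~\ref{thm:honey} gives the theorem of Hales~\cite{Hales} that hexagons minimize the perimeter per unit area. Hales also allows unequal areas, with a lower bound proportional to $\sum\min\{|E|,1\}$, but this does not determine $\kappa_\sigma$. If the areas are $1\pm t$ then his bound, however it is rescaled, loses a term of order $t$, and the penalty $\sum|E|^2$ returns only a term of order $t^2$.

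Our proof follows the scheme of~\cite{Hales}, which has its roots in the work of Fejes T\'oth~\cite{FT}. Each cell is corrected by terms that count its sides and its truncated bulges. The reflection of inward bulges and the removal of tiny cells are also taken from~\cite{Hales}. The new ingredient is Lemma~\ref{lem:curve}, a single-cell inequality that is exact to first order in the area although its correction terms do not depend on the area. We do not use Hales' inequality itself. Stability for equal areas is studied in~\cite{CM,CDM}. For a transport energy in place of the perimeter, the optimality of hexagons among cells of varying mass is proved in~\cite{BPT}.

\paragraph*{Dependence on the density.}
In the plane a community near $x$ has area proportional to $\rho(x)^{-4/3}$, so its number of points is proportional to $\rho(x)^{-1/3}$. Communities in denser regions have fewer members.

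\paragraph*{What is not determined.}
We do not show that the hexagons share an orientation, and we do not evaluate $\kappa_\sigma$ for general norms or for $d\geq3$. For isotropic weights in $\R^3$ its evaluation is a version of Kelvin's foam problem.

\section{Preliminary Material}\label{sec:prelim}

\subsection{Notation}

A partition of a subset of $\R^d$ is a countable family of measurable sets, called cells, that are disjoint and cover it up to null sets. We write $x\sim y$ if $x$ and $y$ lie in the same cell. Sets converge when their indicator functions converge in $L^1$. For a function $f$ we put $f(E)=\int_Ef$. The constant $C$ may change from line to line and depends only on $X$, $\rho$ and $\eta$.

\subsection{Nonlocal Total Variation and the Cell Problem}

For an open cube $Q$ and $h>0$ define
\begin{align*}
TV_h(E;Q)&=\frac1h\int_Q\int_Q\eta_h(x-y)|\I_E(x)-\I_E(y)|\dd x\dd y,\\
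\cF_h(\cP;Q)&=\sum_{E\in\cP}\Big(\tfrac12TV_h(E;Q)+|E|^2\Big)=\frac1h\int_Q\int_Q\eta_h(x-y)\I_{x\not\sim y}\dd x\dd y+\sum_{E\in\cP}|E|^2 .
\end{align*}

\begin{proposition}\label{prop:TV}
Let $h_k\to0$.
\begin{enumerate}
\item[(i)] If $\sup_kTV_{h_k}(E_k;Q)<\infty$ then the sets $E_k\subset Q$ have a convergent subsequence.
\item[(ii)] If $E_k\to E$ then $\liminf_kTV_{h_k}(E_k;Q)\geq P_\sigma(E;Q)$.
\item[(iii)] $TV_h(E;Q)\leq P_\sigma(E;Q)$ for every $h>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel $\eta$ dominates a positive multiple of the indicator of a ball, and for that kernel (i) is part of~\cite[Theorem 4.1]{GTS16}. For the rest we argue as in~\cite{TT}, and write
\[
TV_h(E;Q)=\int\eta(z)\bigg[\frac1h\int_{Q\cap(Q-hz)}|\I_E(x+hz)-\I_E(x)|\dd x\bigg]\dd z .
\]
As $Q$ is convex, the bracket is at most the directional variation $|z\cdot D\I_E|(Q)$. If $E_k\to E$ then the difference quotients converge to $z\cdot D\I_E$ as distributions, so the lower limit of the brackets is at least $|z\cdot D\I_E|(Q)$. Now use Fatou's lemma and $\int\eta(z)|z\cdot D\I_E|(Q)\dd z=P_\sigma(E;Q)$.
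\end{proof}

\begin{lemma}\label{lem:kappa}
The limit $\kappa_\sigma=\lim_{R\to\infty}m(R)/R^d$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
Restricting a partition to disjoint subcubes gives $m(R')\geq\lfloor R'/R\rfloor^dm(R)$. Hence the limit exists and equals $\sup_Rm(R)/R^d$. The partition into unit cubes shows that it is finite. In a partition of $Q_1$ either some cell has volume at least $1/2$, or $|E|\leq CP_\sigma(E;Q_1)$ for every cell by the relative isoperimetric inequality. So $m(1)>0$.
\end{proof}

\subsection{Transportation Theory}

\begin{theorem}[\cite{GTS15}]\label{thm:transport}
Under conditions 1 and 2 of Definition~\ref{def:adm}, with probability one there are maps $T_n:X\to\Psi_n$ such that $\rho(T_n^{-1}(\xi_i))=1/n$ for every $i$ and $\|T_n-\mathrm{Id}\|_{L^\infty}=O(\delta_n)$.
\end{theorem}

We fix a realization of the data for which these maps exist. No other property of the sample is used. For a partition $\cP$ of $X$ define
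\begin{gather*}
k_n(x,y)=\frac{n^2\rho(x)\rho(y)}{\vol(\Psi_n)}\eta_{\eps_n}(T_nx-T_ny),\qquad w_n(x)=\frac{n\rho(x)\deg(T_nx)}{\vol(\Psi_n)},\\
\tilde\cE_n(\cP)=\int_X\int_Xk_n(x,y)\I_{x\not\sim y}\dd x\dd y+\gamma_n\sum_{E\in\cP}w_n(E)^2 .
\end{gather*}
Changing variables gives
\begin{equation}\label{eq:lift}
\cE_n(\cU)=\tilde\cE_n\big(\{T_n^{-1}(U):U\in\cU\}\big).
\end{equation}

\begin{lemma}\label{lem:sandwich}
There are $\eps_n^\pm=(1+o(1))\eps_n$ such that, uniformly in $x,y\in X$,
\[
(1-o(1))\,w(x)\,\eta_{\eps_n^-}(x-y)\leq k_n(x,y)\leq(1+o(1))\,w(x)\,\eta_{\eps_n^+}(x-y).
\]
Moreover $C^{-1}\leq w_n\leq C$ on $X$ for large $n$, and $w_n=(1+o(1))w$ uniformly at distance at least $\sqrt{\lambda_n}$ from $\partial X$.
\end{lemma}

\begin{proof}
Let $z=(x-y)/\eps_n$ and $z'=(T_nx-T_ny)/\eps_n$. Then $\|z-z'\|\leq\vartheta_n^2$ for some $\vartheta_n\to0$. If $\|z\|\geq\vartheta_n$, the monotonicity of $\varphi$ gives
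\[
\eta((1+\vartheta_n)z)\leq\eta(z')\leq\eta((1-\vartheta_n)z).
\]
If $\|z\|<\vartheta_n$, all three values equal $(1+o(1))\varphi(0)$. With $\eps_n^\pm=\eps_n/(1\mp\vartheta_n)$ we conclude that $\eta_{\eps_n}(T_nx-T_ny)$ lies between $(1-o(1))\eta_{\eps_n^-}(x-y)$ and $(1+o(1))\eta_{\eps_n^+}(x-y)$. Next,
\[
\frac{\deg(T_nx)}n=\int_X\eta_{\eps_n}(T_nx-T_ny)\rho(y)\dd y-\frac{\varphi(0)}{n\eps_n^d},
\]
and $n\eps_n^d\to\infty$. This quantity lies between two positive constants, because $X$ is Lipschitz. It equals $(1+o(1))\rho(x)$ at distance at least $\sqrt{\lambda_n}$ from $\partial X$. Integrating against $\rho$ gives $\vol(\Psi_n)/n^2\to\int\rho^2$. The claims follow from the uniform continuity of $\rho$.
\end{proof}

\section{The Compactness Property}\label{sec:compact}

Since the number of cells is unbounded, we must exclude that a positive volume is lost into cells of vanishing size.

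\begin{proposition}\label{prop:compact}
Let $h_k\to0$ and let $\cP_k=\{E_k^i\}_{i\geq1}$ be partitions of $Q_R$ with $\sup_k\cF_{h_k}(\cP_k;Q_R)<\infty$. List the cells in order of decreasing volume, allowing empty cells. Then along a subsequence $E_k^i\to E^i$ for every $i$, the family $\cP=\{E^i\}$ is a partition of $Q_R$, and
\[
\cF(\cP;Q_R)\leq\liminf_k\cF_{h_k}(\cP_k;Q_R).
\]
In particular $\liminf_{h\to0}\inf_{\cP}\cF_h(\cP;Q_R)\geq m(R)$.
\end{proposition}

\begin{proof}
Pass to a subsequence that attains the lower limit. Proposition~\ref{prop:TV}(i) and a diagonal argument give disjoint limits $E^i$. The energy inequality follows from Proposition~\ref{prop:TV}(ii) and Fatou's lemma for sums. It remains to show that $Z=Q_R\setminus\bigcup_iE^i$ is null.

Choose $M_k\to\infty$ so slowly that $Z_k=\bigcup_{i>M_k}E_k^i$ converges to $Z$. Each cell in $Z_k$ has volume at most $R^d/M_k$. Keep each of these cells independently with probability $1/2$, and let $Y_k$ be the union of those kept. For a cube $Q'\subset Q_R$, the variable $|Y_k\cap Q'|$ has mean $|Z_k\cap Q'|/2$ and variance at most $R^{2d}/M_k$. Along a subsequence we may therefore fix outcomes with $|Y_k\cap Q'|\to|Z\cap Q'|/2$ for all cubes with rational corners.

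On the other hand $TV_{h_k}(Y_k;Q_R)\leq\sum_iTV_{h_k}(E_k^i;Q_R)$ is bounded, so a further subsequence converges to a set $Y$. Then $\I_Y=\frac12\I_Z$ almost everywhere, which forces $|Z|=0$.
\end{proof}

\section{Convergence of the Minima}\label{sec:conv}

Theorem~\ref{thm:limit} follows from Lemmas~\ref{lem:liminf} and~\ref{lem:limsup} below. Write $\Lambda=\int_Xw^{(d+2)/(d+1)}$.

Both lemmas use the same windows. Fix $R\geq1$. Take the cubes of a grid of mesh $\sqrt{\lambda_n}$ that lie in $X$ at distance at least $\sqrt{\lambda_n}$ from $\partial X$. In such a cube, with centre $x_0$, place a maximal grid of cubes of side $R\lambda_nw(x_0)^{-1/(d+1)}$. We call the small cubes windows and denote them by $Q^b$. To each window we attach
\[
w^b=w(x_0),\qquad\lambda^b=\lambda_n(w^b)^{-1/(d+1)},\qquad \omega^b=\eps_nw^b(\lambda^b)^{d-1}=\gamma_n(w^b)^2(\lambda^b)^{2d}.
\]
The two expressions for $\omega^b$ are the factors acquired by the two terms of $\tilde\cE_n$ when $Q^b$ is rescaled to $Q_R$. The windows cover $X$ up to measure $o(1)$, and $w_n$ and $w$ equal $(1+o(1))w^b$ on $Q^b$, uniformly in $b$. Also
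\begin{equation}\label{eq:omega}
\omega^b=s_n(w^b)^{\frac{d+2}{d+1}}\frac{|Q^b|}{R^d},\qquad\text{so that}\qquad\sum_b\omega^b=(1+o(1))\frac{s_n\Lambda}{R^d}.
\end{equation}

\begin{lemma}[The lim inf inequality]\label{lem:liminf}
For any partitions $\cU_n$ of $\Psi_n$ we have $\liminf_n\cE_n(\cU_n)/s_n\geq\kappa_\sigma\Lambda$.
\end{lemma}

\begin{proof}
Let $\cP_n=\{T_n^{-1}(U):U\in\cU_n\}$. Let $\cP_n^b$ be its restriction to $Q^b$, rescaled to $Q_R$, and put $h^b=\eps_n^-/\lambda^b$. For every cell $E$,
\[
w_n(E)^2\geq\sum_b\Big(w_n(E\cap Q^b)^2+w_n(E\cap Q^b)\,w_n(E\setminus Q^b)\Big).
\]
In the first term of $\tilde\cE_n$ keep only the pairs that lie in a common window. By~\eqref{eq:lift} and Lemma~\ref{lem:sandwich},
\begin{equation}\label{eq:lower}
\cE_n(\cU_n)\geq(1-o(1))\sum_b\omega^b\cF_{h^b}(\cP_n^b;Q_R)+\gamma_n\sum_b\sum_{E\in\cP_n}w_n(E\cap Q^b)\,w_n(E\setminus Q^b).
\end{equation}
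We have $h^b\to0$ uniformly in $b$. Proposition~\ref{prop:compact} and~\eqref{eq:omega} give $\liminf_n\cE_n(\cU_n)/s_n\geq\Lambda m(R)/R^d$. Let $R\to\infty$.
\end{proof}

\begin{lemma}[Recovery partitions]\label{lem:limsup}
We have $\limsup_n\min_{\cU}\cE_n(\cU)/s_n\leq\kappa_\sigma\Lambda$.
\end{lemma}

\begin{proof}
We first construct a partition of $X$ and then transfer it to the data.

\paragraph*{Step 1.}
Choose a partition $\cP$ of $Q_R$ with $\cF(\cP;Q_R)\leq m(R)+1$ and place a rescaled copy in every window. Cut the remainder $X_n'=X\setminus\bigcup_bQ^b$ by a grid of mesh $\lambda_n$. Call the resulting partition $\cP_n$. We estimate the contributions to $\tilde\cE_n(\cP_n)$ using Lemma~\ref{lem:sandwich}.

By Proposition~\ref{prop:TV}(iii), the pairs and cells inside windows contribute at most $(1+o(1))(m(R)+1)\sum_b\omega^b$. The pairs separated by the boundary of a window contribute at most $C\sum_b\eps_n(R\lambda^b)^{d-1}\leq Cs_n/R$. The cells in $X_n'$ contribute at most $C\gamma_n\lambda_n^d|X_n'|=o(s_n)$. Finally, a uniformly shifted grid separates $x$ from $y$ with probability at most $C|x-y|/\lambda_n$. So for some shift the pairs in $X_n'$ contribute at most $C|X_n'|\eps_n/\lambda_n=o(s_n)$. Hence
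\[
\limsup_n\frac{\tilde\cE_n(\cP_n)}{s_n}\leq\Lambda\frac{m(R)+1}{R^d}+\frac CR .
\]

\paragraph*{Step 2.}
Draw independent points $y_i$ with density $n\rho$ on $T_n^{-1}(\xi_i)$. Define $\cU_n$ by declaring $\xi_i\sim\xi_j$ when $y_i\sim y_j$ in $\cP_n$. Both terms of~\eqref{eq:En} are sums over pairs $(i,j)$. For $i\neq j$, the expected contribution of the pair equals the contribution of $T_n^{-1}(\xi_i)\times T_n^{-1}(\xi_j)$ to $\tilde\cE_n(\cP_n)$. The pairs with $i=j$ contribute
\[
\gamma_n\sum_i\frac{\deg(\xi_i)^2}{\vol(\Psi_n)^2}\leq\frac{C\gamma_n}n=\frac{Cs_n}{n\lambda_n^d}=o(s_n).
\]
Thus $\cE_n(\cU_n)\leq\tilde\cE_n(\cP_n)+o(s_n)$ for some outcome. Let $R\to\infty$.
\end{proof}

\section{The Honeycomb Inequality}\label{sec:honey}

This section proves Theorem~\ref{thm:honey}. We use the concave, non-decreasing function
\[
G(A)=3A-A^2+(A-\tfrac32)_+^2,\qquad A\geq0,
\]
which equals $9/4$ for $A\geq3/2$.

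Consider an oriented closed polygonal curve, not necessarily simple, with length $L$ and signed area $A\geq0$. Suppose that $N\geq1$ marked points divide it into $N$ arcs, which we call edges. The \emph{bulge} $x_e$ of an edge $e$ is the signed area of the loop that follows $e$ and returns along its chord. If $B$ is the signed area of the polygon formed by the chords, then $A=B+\sum_ex_e$. Let $\tau(x)$ be the point of $[-0.3,0.3]$ nearest to $x$, and put
\[
S=\sum_e\tau(x_e),\qquad v=\frac L{2p},\qquad I=\frac Lp+S+\frac{N-6}{30}-G(A).
\]
An edge of length $\ell_e$ has $|x_e|\leq\ell_e^2/(2\pi)$ by Dido's inequality. Therefore
\begin{equation}\label{eq:tau}
|\tau(x_e)|\leq\sqrt{0.3\,|x_e|}\leq0.22\,\ell_e .
\end{equation}

\begin{lemma}\label{lem:curve}
Assume that $N\geq6$ or $A\geq1/25$. Then either $I\geq\min\{A,10^{-4}\}$, or $N=6$, $B\leq v^2$ and
\begin{equation}\label{eq:near}
(v-1)^2\leq(v^2-B)+(A-1)^2\leq20\,I .
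\end{equation}
In particular $I\geq0$.
\end{lemma}

The proof is in Appendix~\ref{app:curve}.

\begin{proof}[Proof of Theorem~\ref{thm:honey}]
For a constant $c\in(0,1/4]$ chosen in Step 1, define
\[
\psi(E)=\min\big\{|E|,\ (\hex(E)-\delta/2)_+,\ \tfrac14\big\},\qquad\Phi(E)=G(|E|)+c\,\psi(E).
\]
Note that
\begin{equation}\label{eq:lip}
|\psi(E)-\psi(E')|\leq\min\{|E\triangle E'|,\tfrac14\}.
\end{equation}
A \emph{network} $\Gamma$ is a finite union of segments, and $|\Gamma|$ is its length. Its faces are the components of $\R^2\setminus\Gamma$. We write $D(\Gamma)$ for the union of its bounded faces.

\paragraph*{Step 1: one face.}
Let $F$ be a bounded face of a connected network. Its boundary walk has winding number $\I_F$, and so has signed area $|F|$. We claim that for some $c=c(\delta)$, any marking of this walk that satisfies the hypothesis of Lemma~\ref{lem:curve} gives
\begin{equation}\label{eq:face}
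I\geq c\,\psi(F).
\end{equation}
If not, there are faces with $0\leq I_k<\psi(F_k)/k$, and in particular $\hex(F_k)>\delta/2$. Since $\psi(F)\leq\min\{|F|,1/4\}$, the alternative~\eqref{eq:near} holds for large $k$. So $v\to1$ and $B\to1$. After translations, the chord hexagons converge along a subsequence to a closed hexagon with signed area $1$ and length at most $2p$. By the isoperimetric inequality for polygons, recalled in the appendix, the limit bounds a regular hexagon $H$ and has length exactly $2p$.

The excess of each edge over its chord therefore tends to zero, and each edge lies within distance $o(1)$ of its chord. Hence $\I_{F_k}=\I_H$ outside an $o(1)$-neighbourhood of $\partial H$. This gives $\hex(F_k)\to0$, a contradiction.

\paragraph*{Step 2: connected networks.}
We show that a connected network satisfies
\begin{equation}\label{eq:conn}
\frac2p|\Gamma|\geq\sum_{F\text{ bounded}}\Phi(F)+c\min\{|D(\Gamma)|,\tfrac14\}.
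\end{equation}
We use induction on the number $f$ of bounded faces, the case $f=0$ being trivial. Regard $\Gamma$ as a plane graph. Repeatedly delete edges that end in a vertex of degree one, and then suppress the vertices of degree two. What remains is a single loop with one vertex, or a graph with all degrees at least three. Loops, multiple edges and bridges are allowed. Mark each boundary walk at the vertices. This defines $L_F$, $N_F$ and $S_F$ for every face, including the unbounded face $F_0$.

Suppose that a bounded face $F$ has $N_F\leq5$ and area $A<1/25$. By the isoperimetric inequality, some edge of length at least $\frac25\sqrt{\pi A}$ separates $F$ from a different face. Delete that edge. The network stays connected, and the left side of~\eqref{eq:conn} decreases by at least $\frac4{5p}\sqrt{\pi A}\geq3.8A$. By~\eqref{eq:lip} and the monotonicity of $G$, the right side decreases by at most $\Phi(F)+cA\leq3.5A$. So~\eqref{eq:conn} follows from the induction hypothesis.

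Otherwise~\eqref{eq:face} applies to every bounded face, and
\[
\sum_{F\neq F_0}\Phi(F)\leq\sum_{F\neq F_0}\Big(\frac{L_F}p+S_F+\frac{N_F-6}{30}\Big).
\]
Each edge is traversed once in each direction by the boundary walks, and reversing an edge changes the sign of its bulge. Hence $\sum_FL_F=2|\Gamma|$, and $\sum_{F\neq F_0}S_F=-S_{F_0}\leq L_{F_0}/p$ by~\eqref{eq:tau}. If all degrees are at least three, Euler's formula bounds the number of edges by $3(f-1)$, so that $\sum_{F\neq F_0}(N_F-6)\leq-6$. For a single loop this sum is $-5$. In both cases $\sum_{F\neq F_0}\Phi(F)\leq\frac2p|\Gamma|-\frac16$, which proves~\eqref{eq:conn}.

\paragraph*{Step 3: all networks.}
A bounded face $F$ of a general network is obtained from a bounded face $\hat F$ of one component by removing holes. Up to null sets each hole is $D(\Gamma')$ for another component $\Gamma'$. Distinct faces $F$ have distinct $\hat F$, and each component is a hole of at most one face. By~\eqref{eq:lip} and the monotonicity of $G$,
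\[
\Phi(F)\leq\Phi(\hat F)+c\sum_{\text{holes of }F}\min\{|D(\Gamma')|,\tfrac14\}.
\]
Summing~\eqref{eq:conn} over the components gives
\begin{equation}\label{eq:net}
\frac2p|\Gamma|\geq\sum_{F\text{ bounded}}\Phi(F).
\end{equation}

\paragraph*{Step 4: partitions.}
We first check that $\Phi(E\cup E')\leq\Phi(E)+\Phi(E')$ for disjoint sets, say with $|E'|\leq|E|$. By concavity, $G(a)+G(a')-G(a+a')$ is non-negative and non-decreasing in each variable. If $|E|\leq1/4$ then $\psi(E)=|E|$ and $\psi(E')=|E'|$, and the claim follows. Otherwise let $a=\min\{|E'|,1/4\}$. Then $\psi(E\cup E')\leq\psi(E)+a$, while
\[
G(|E|)+G(|E'|)-G(|E\cup E'|)\geq G(\tfrac14)+G(a)-G(\tfrac14+a)=\tfrac a2\geq ca .
\]

For a finite polygonal partition $\cP$ of $Q_R$, apply~\eqref{eq:net} to the network formed by the interfaces and $\partial Q_R$. Each cell is a union of faces, so
\begin{equation}\label{eq:part}
\frac1p\Big(\sum_{E\in\cP}P(E;Q_R)+8R\Big)\geq\sum_{E\in\cP}\Phi(E).
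\end{equation}
Every finite partition of $Q_R$ into sets of finite perimeter is a limit of polygonal partitions with as many cells and with converging total interface length~\cite{BCG}. As $\Phi$ is continuous, \eqref{eq:part} holds for all finite partitions. For a countable partition, merge all but the first $M$ cells, which does not increase the left side, and let $M\to\infty$.

Finally,
\[
\sum_E\Phi(E)=3R^2-\sum_E|E|^2+\sum_E\Big(c\,\psi(E)+(|E|-\tfrac32)_+^2\Big).
\]
If $|E|\geq2$ then $(|E|-3/2)^2\geq|E|/8$. If $|E|\leq2$ and $\hex(E)\geq\delta$ then $\psi(E)\geq\delta|E|/8$. The theorem follows with $c_\delta=c\delta/8$.
\end{proof}

\section{The Shape of the Communities}\label{sec:shape}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix $\delta\in(0,1/4)$. Call a set \emph{hexagonal} if $|E\triangle H|<\delta\alpha$ for some regular hexagon $H$ of area $\alpha$. Let $\Bad(\cP)$ be the total area of the cells of $\cP$ that are not hexagonal. Since $\alpha^{3/2}=p\sigma_0/2$, dilating Theorem~\ref{thm:honey} by $\sqrt\alpha$ gives
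\begin{equation}\label{eq:scaled}
\cF(\cP;Q_R)\geq3\alpha R^2-CR+c'\Bad(\cP),\qquad c'=\alpha c_\delta .
\end{equation}
The tiling by regular hexagons of area $\alpha$ has energy at most $3\alpha R^2+CR$ for $R\geq1$. Hence $\kappa_\sigma=3\alpha$.

If a limit cell $E^i$ in Proposition~\ref{prop:compact} is hexagonal, then so is $E_k^i$ for large $k$. Thus $\limsup_k\Bad(\cP_k)\leq\Bad(\cP)$ along the subsequence, and~\eqref{eq:scaled} implies
\[
\liminf_{h\to0}\ \inf_{\cP}\big(\cF_h(\cP;Q_R)-c'\Bad(\cP)\big)\geq3\alpha R^2-CR .
\]
Let $\cU_n$ be as in the theorem, so that $\cE_n(\cU_n)/s_n\to3\alpha\Lambda$ by Theorem~\ref{thm:limit}. Inserting the last bound into~\eqref{eq:lower} gives
\[
\limsup_n\frac1{s_n}\bigg(c'\sum_b\omega^b\Bad(\cP_n^b)+\gamma_n\sum_b\sum_{E\in\cP_n}w_n(E\cap Q^b)\,w_n(E\setminus Q^b)\bigg)\leq\frac CR .
\]
By~\eqref{eq:omega}, the pieces $E\cap Q^b$ that are not hexagonal after rescaling have total area at most $C/(c'R)+o(1)$. Since $w_n\geq C^{-1}$ and $\gamma_n\lambda_n^2=s_n$, the pieces with $|E\setminus Q^b|>\delta\alpha(\lambda^b)^2$ have total area at most $C/(\delta R)+o(1)$.

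Call $\xi\in\Psi_n$ good if $T_n^{-1}(\xi)$ meets, in positive measure, a piece $E\cap Q^b$ of neither kind. The proportion of points that are not good is at most $C(1/c'+1/\delta)/R+o(1)$. Let $\xi$ be good and let $U$ be its community, so that $E=T_n^{-1}(U)$. Since $\alpha(\lambda^b)^2=(1+o(1))a_n(\xi)$, there is a regular hexagon $H$ of area $a_n(\xi)$ with
\[
|E\triangle H|\leq(2\delta+o(1))|H| .
\]
The sets $T_n^{-1}(H\cap\Psi_n)$ and $H\cap X$ differ only within distance $O(\delta_n)$ of $\partial H$, hence in area $o(|H|)$. For large $n$ it follows that
\[
\#\big(U\triangle(H\cap\Psi_n)\big)=n\,\rho\big(E\triangle T_n^{-1}(H\cap\Psi_n)\big)\leq C\delta n|H|\leq C\delta\,n\rho(E)=C\delta\,\#U .
\]
This conclusion does not involve $R$. Letting $R\to\infty$ shows that it holds for all but $o(n)$ points. Since $\delta$ was arbitrary, the theorem is proved.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:curve}}\label{app:curve}

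We use three classical inequalities, all valid for signed areas. A closed curve of length $L$ has area at most $L^2/(4\pi)$. An arc of length $\ell$ and its chord enclose area at most $\ell^2/(2\pi)$. A closed $N$-gon of length $L$ has area at most $L^2/(4N\tan(\pi/N))$, with equality only for the convex regular $N$-gon.

Let $\bar\ell_e$ be the length of the chord of $e$, and put $\bar v=\sum_e\bar\ell_e/(2p)\leq v$. The polygon inequality reads $B\leq\beta_N\bar v^2$, where $\beta_1=\beta_2=0$ and $\beta_N=2\sqrt3/(N\tan(\pi/N))$ for $N\geq3$. Put $q=2\sqrt3/\pi$. To five decimal places,
\[
\beta_3=\tfrac23,\quad\beta_4=0.86603,\quad\beta_5=0.95359,\quad\beta_6=1,\quad\beta_7=1.02761,\quad\beta_8=1.04539,\quad q=1.10266 .
\]

\paragraph*{Step 1: reflection.}
Write $S=S_+-S_-$, separating the positive and negative bulges, and set
\[
J=2v-S_--G(A),\qquad\text{so that}\qquad I=J+S_++\frac{N-6}{30}.
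\]
Reflect each edge with negative bulge in a line containing its chord. The new curve has length $L$ and signed area at least $A+2S_-$. Hence $A+2S_-\leq qv^2$, and
\begin{equation}\label{eq:A1}
J\geq2v-\tfrac q2v^2+\tfrac A2-G(A).
\end{equation}
The function $A/2-G(A)$ decreases on $[0,5/4]$ to its minimum $-25/16$. Also $A\leq qv^2$, and $S_-\leq0.82v$ by~\eqref{eq:tau}. We obtain
\begin{align*}
J&\geq j_1(v)=2v-3qv^2+q^2v^4&&\text{for }v\leq1.06,\\
J&\geq j_2(v)=2v-\tfrac q2v^2-\tfrac{25}{16}&&\text{for all }v,\\
J&\geq1.18v-\tfrac94>0.2&&\text{for }v\geq2.1 .
\end{align*}
With $u=\sqrt q\,v$ we have $j_1\geq u\big((u-1)^2(u+2)-0.0954\big)$. This is at least $-0.0954$ for $u\leq1$, and at least $3(u-1)^2-0.0954u\geq-0.097$ for $u\geq1$. On $[0,0.55]$ the function $j_1$ is concave, with $j_1(0)=0$, $j_1(0.19)>0.26$ and $j_1(0.55)>0.21$. The concave function $j_2$ exceeds $-0.07$, $0.008$, $0.07$, $0.19$ and $0.2$ at $v=1.06$, $1.15$, $1.25$, $1.5$ and $2.1$ respectively. In particular $J\geq-0.097$ in all cases.

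If $v<0.19$ then $A\leq qv^2<1/25$, so $N\geq6$ and $I\geq j_1(v)\geq v\geq A$. The bounds above also give $I\geq10^{-4}$ in each of the following cases:
\begin{itemize}
\item $N\geq9$, or some $x_e>0.3$;
\item $0.19\leq v\leq0.55$, or $v\geq1.5$;
\item $v\geq1.25$ and $N\geq4$;
\item $v\geq1.15$ and $N=6$.
\end{itemize}
Assume from now on that none of these cases occurs. Then $\tau(x_e)\geq x_e$ for every edge, so $S\geq A-B$ and
\begin{equation}\label{eq:A2}
I\geq2v-B+A-G(A)+\frac{N-6}{30},\qquad B\leq\beta_Nv^2 .
\end{equation}

\paragraph*{Step 2: the range $0.55\leq v\leq1$.}
Here $A\leq qv^2<3/2$, so $A-G(A)=(A-1)^2-1$. By~\eqref{eq:A2}, $I\geq f(v)+g_N(v)$, where
\[
f(v)=(1-qv^2)_+^2-(1-v)^2,\qquad g_N(v)=(1-\beta_N)v^2+\frac{N-6}{30}.
\]
On $[0.55,0.9]$ we have $f=(v-qv^2)(2-v-qv^2)$, a product of positive decreasing factors. On $[0.9,1]$, with $t=1-v$,
\[
f\geq(2.09t-0.103)_+^2-t^2\geq-\frac{0.103^2}{2.09^2-1}>-0.0032 .
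\]
Each $g_N$ is monotone. Evaluating at the endpoints gives the following lower bounds for $N\leq8$.
\[
\begin{array}{c|cccc}
v&[0.55,0.8]&[0.8,0.86]&[0.86,0.9]&[0.9,1]\text{ and }N\neq6\\\hline
f&0.046&0.014&0.001&-0.0032\\
g_N&-0.03&-0.004&0&0.004
\end{array}
\]
So $I\geq10^{-4}$ unless $N=6$ and $v\geq0.9$.

\paragraph*{Step 3: the range $v\geq1$ with $N\neq6$.}
Average the lower bounds for $I$ given by~\eqref{eq:A1} and~\eqref{eq:A2} with weights $\theta$ and $1-\theta$, and minimize over $A$. This yields
\[
I\geq K_{N,\theta}(v)=2v-\Big(\frac{\theta q}2+(1-\theta)\beta_N\Big)v^2-\Big(1+\frac\theta4\Big)^2+\frac{N-6}{30},
\]
which is concave in $v$. For $N\leq3$ we have $K_{N,0}\geq2v-\frac23v^2-\frac76\geq\frac16$ on $[1,1.5]$. For $N\geq4$ only $v\in[1,1.25]$ remains. On this interval $K_{4,\theta}\geq K_{5,\theta}$ and $K_{8,\theta}\geq K_{7,\theta}$ for $\theta\in\{0,1/3\}$. By concavity, the following lower bounds at the endpoints show that $I\geq10^{-4}$.
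\[
\begin{array}{ccc|cc}
N&\theta&\text{interval}&K_{N,\theta}\text{ at left end}&K_{N,\theta}\text{ at right end}\\\hline
5&0&[1,1.15]&0.013&0.005\\
5&1/3&[1.15,1.25]&0.009&0.012\\
7&0&[1,1.05]&0.005&0.0002\\
7&1/3&[1.05,1.25]&0.001&0.002
\end{array}
\]

\paragraph*{Step 4: $N=6$ and $0.9\leq v\leq1.15$.}
Put $t=v-1$, $r=A-1$ and $Z=v^2-B$. Then $Z\geq v^2-\bar v^2\geq0$. Since $A\leq qv^2<3/2$, inequality~\eqref{eq:A2} reads
\[
I\geq Z+r^2-t^2 .
\]
To prove~\eqref{eq:near} it is therefore enough to show that
\begin{equation}\label{eq:goal}
t^2\leq0.95\,(Z+r^2).
\end{equation}
This is clear if $Z\geq1.1t^2$, so assume $Z<1.1t^2$. Then $B\geq0.98v^2$, and hence $\bar v\geq0.98v$. For any edge $e$, Dido's inequality applied to the other five chords gives $2\pi B\leq(L-\ell_e)^2$. Thus
\[
\ell_e\leq\big(2p-\sqrt{1.96\pi}\big)v\leq1.25v .
\]
Parametrize $e$ by arc length as $(y_1(s),y_2(s))$, with its chord pointing along the first axis. Then $|x_e|=\big|\int(y_1(s)-y_1(\ell_e/2))\,y_2'(s)\dd s\big|$. Since $(y_2')^2=1-(y_1')^2\leq2(1-y_1')$, the Cauchy--Schwarz inequality gives
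\[
x_e^2\leq\frac{\ell_e^3}{12}\int_0^{\ell_e}(y_2')^2\dd s\leq\frac{\ell_e^3}6(\ell_e-\bar\ell_e).
\]
We sum over the edges, using Cauchy--Schwarz again and the bound $Z\geq v^2-\bar v^2\geq1.98v(v-\bar v)$:
\[
(A-B)^2\leq\frac16\sum_e\ell_e^3\sum_e(\ell_e-\bar\ell_e)\leq\frac16(1.25v)^2(2p)^2\,v(v-\bar v)\leq1.823\,v^2Z\leq2.42\,Z .
\]
On the other hand $r-(A-B)=B-1=t(2+t)-Z$. This has absolute value at least $1.9|t|$, because $0\leq Z<1.1t^2$ and $-0.1\leq t\leq0.15$. Hence
\[
3.61\,t^2\leq\big(|r|+\sqrt{2.42\,Z}\big)^2\leq3.42\,(Z+r^2),
\]
which gives~\eqref{eq:goal}. \qed

\begin{thebibliography}{99}\small

\bibitem{Louvain} V.~D. Blondel, J.-L. Guillaume, R. Lambiotte and E. Lefebvre. Fast unfolding of communities in large networks. \emph{J. Stat. Mech.}, P10008, 2008.

\bibitem{BPT} D.~P. Bourne, M.~A. Peletier and F. Theil. Optimality of the triangular lattice for a particle system with Wasserstein interaction. \emph{Comm. Math. Phys.} 329, 2014.

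\bibitem{BCG} A. Braides, S. Conti and A. Garroni. Density of polyhedral partitions. \emph{Calc. Var. Partial Differential Equations} 56, 2017.

\bibitem{CDM} M. Caroccia, K. DeMason and F. Maggi. On the emergence of almost-honeycomb structures in low-energy planar clusters. Preprint, 2025.

\bibitem{CM} M. Caroccia and F. Maggi. A sharp quantitative version of Hales' isoperimetric honeycomb theorem. \emph{J. Math. Pures Appl.} 106, 2016.

\bibitem{DS} E. Davis and S. Sethuraman. Consistency of modularity clustering on random geometric graphs. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{FT} L. Fejes T\'oth. \emph{Regular Figures}. Pergamon Press, 1964.

\bibitem{FB} S. Fortunato and M. Barth\'elemy. Resolution limit in community detection. \emph{Proc. Natl. Acad. Sci. USA} 104, 2007.

\bibitem{GTS15} N. Garc\'ia Trillos and D. Slep\v{c}ev. On the rate of convergence of empirical measures in $\infty$-transportation distance. \emph{Canad. J. Math.} 67, 2015.

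\bibitem{GTS16} N. Garc\'ia Trillos and D. Slep\v{c}ev. Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.} 220, 2016.

\bibitem{GTSBLB} N. Garc\'ia Trillos, D. Slep\v{c}ev, J. von Brecht, T. Laurent and X. Bresson. Consistency of Cheeger and ratio graph cuts. \emph{J. Mach. Learn. Res.} 17, 2016.

\bibitem{GSA} R. Guimer\`a, M. Sales-Pardo and L.~A.~N. Amaral. Modularity from fluctuations in random graphs and complex networks. \emph{Phys. Rev. E} 70, 025101, 2004.

\bibitem{Hales} T.~C. Hales. The honeycomb conjecture. \emph{Discrete Comput. Geom.} 25, 2001.

\bibitem{HLPB} H. Hu, T. Laurent, M.~A. Porter and A.~L. Bertozzi. A method based on total variation for network modularity optimization using the MBO scheme. \emph{SIAM J. Appl. Math.} 73, 2013.

\bibitem{MS} C. McDiarmid and F. Skerman. Modularity in random regular graphs and lattices. \emph{Electron. Notes Discrete Math.} 43, 2013.

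\bibitem{MP} T. M\"uller and M.~D. Penrose. Optimal Cheeger cuts and bisections of random geometric graphs. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem{NG} M.~E.~J. Newman and M. Girvan. Finding and evaluating community structure in networks. \emph{Phys. Rev. E} 69, 026113, 2004.

\bibitem{RB} J. Reichardt and S. Bornholdt. Statistical mechanics of community detection. \emph{Phys. Rev. E} 74, 016110, 2006.

\bibitem{TT} M. Thorpe and F. Theil. Asymptotic analysis of the Ginzburg-Landau functional on point clouds. arXiv:1604.04930, 2016.

\end{thebibliography}

\end{document}
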